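# A short proof of regularity, uniqueness and clustering for Jack polynomials with prescribed symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desrosiers and Gatica proved that a Jack polynomial with prescribed symmetry, indexed by an admissible superpartition, is regular at $\alpha=-(k+1)/(r-1)$ and is characterized there by its Sekiguchi eigenvalues. We deduce both assertions, for all symmetry types at once, from one inequality at a descent of a permutation. The argument needs weaker hypotheses and allows any number of blocks of variables. We then give an elementary proof of the clustering property for every $k$, which they left open.

## 1. Statements and previous work

### Notation

Fix $k\ge1$ and $r\ge2$, and put
$$p=k+1,\qquad q=r-1,\qquad \alpha_0=-p/q .$$
Assume that $\gcd(p,q)=1$. Let $K_{ij}$ exchange $x_i$ and $x_j$, and write $K_i=K_{i,i+1}$. The Dunkl and Cherednik operators in $N$ variables are
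$$D_j=\partial_j+\frac1\alpha\sum_{i\ne j}\frac{1}{x_j-x_i}(1-K_{ij}),\qquad \xi_j=\alpha x_jD_j+\sum_{i>j}K_{ij}-(N-1).$$

Given $\eta\in\mathbb Z_{\ge0}^N$, list its entries as $\lambda_1\ge\dots\ge\lambda_N$, taking equal entries from left to right, and write $\eta^+=\lambda$. If $\eta_j$ is listed in place $a$, we say that it is in *row* $a$, and we put
$$\bar\eta_j=\alpha\lambda_a-a+1 .$$
Write $\gamma\prec\eta$ if $\gamma^+<\eta^+$ in dominance order, or if $\gamma\neq\eta$ is obtained from $\eta$ by swaps, each moving the larger of two entries to the right.

The proof of the main theorem uses only two standard facts [KS, §3].

* **(F1)** The $\xi_j$ commute, $\xi_iK_i-K_i\xi_{i+1}=1$, and $K_i$ commutes with $\xi_j$ for $j\ne i,i+1$. Hence $K_i$ commutes with every polynomial in the $\xi_j$ that is symmetric in $\xi_i,\xi_{i+1}$.
* **(F2)** $\xi_jx^\eta-\bar\eta_jx^\eta$ is a combination of the $x^\gamma$ with $\gamma\prec\eta$.

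The nonsymmetric Jack polynomial $E_\eta$ is the joint eigenfunction of the $\xi_j$ over $\mathbb C(\alpha)$ of the form $x^\eta+{}$lower terms.

Split $\{1,\dots,N\}$ into consecutive intervals $B_1,\dots,B_s$, called *blocks*, discarding empty ones. Declare each block symmetric or antisymmetric. Let $V$ be the space of polynomials with this symmetry, and let $\mathcal O$ be the product of the corresponding symmetrizers and antisymmetrizers.

A *label* is a composition that decreases weakly on each symmetric block and strictly on each antisymmetric block. For a label $\eta$, let $\eta^-$ be $\eta$ reversed within each block. Define
$$m_\eta\propto\mathcal Ox^\eta,\qquad P_\eta\propto\mathcal OE_{\eta^-},$$
both normalized so that $x^\eta$ has coefficient $1$. The $m_\eta$ form a basis of $V$. The $P_\eta$ are the *Jack polynomials with prescribed symmetry*.

### The theorem of Desrosiers and Gatica

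The paper [DG] treats two blocks, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,N\}$. A label $\Lambda$ is then a superpartition. Put
$$\Lambda^*=\Lambda^+,\qquad \Lambda^\circledast=(\Lambda_1+1,\dots,\Lambda_m+1,\Lambda_{m+1},\dots,\Lambda_N)^+ .$$
Write $\Gamma<\Lambda$ if $\Gamma^*<\Lambda^*$, or if $\Gamma^*=\Lambda^*$ and $\Gamma^\circledast<\Lambda^\circledast$. Set
$$S^*(u)=\prod_{j}(u+\xi_j),\qquad S^\circledast(u)=\prod_{j\in I}(u+\alpha+\xi_j)\prod_{j\in J}(u+\xi_j),$$
and let $e_\lambda(u)=\prod_a(u+\alpha\lambda_a-a+1)$.

**Theorem A.** *Let $\Lambda$ be a label, and assume one of the following.*

* *(Weak admissibility.) $I$ is antisymmetric and $\Lambda^\circledast_a-\Lambda^*_{a+k}\ge r$ for all $a\le N-k$.*
* *(Moderate admissibility.) $\Lambda^\circledast_a-\Lambda^\circledast_{a+k}\ge r$ for all $a\le N-k$.*

*Then $P_\Lambda=m_\Lambda+\sum_{\Gamma<\Lambda}v_\Gamma m_\Gamma$, with coefficients regular at $\alpha_0$. At $\alpha=\alpha_0$, the solutions $f\in V$ of*
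$$S^*(u)f=e_{\Lambda^*}(u)f,\qquad S^\circledast(u)f=e_{\Lambda^\circledast}(u)f$$
*are exactly the scalar multiples of $P_\Lambda$.*

This contains the main theorem of [DG], their Theorem 1.7. That theorem proves uniqueness only among triangular $f$. In the second case it also assumes $\Lambda^*_a-\Lambda^*_{a+k+1}\ge r$ ("strong admissibility").

Weak admissibility is meant for antisymmetric $I$, as [DG] indicate just before their Definition 1.6. This restriction is necessary. Take $k=1$, $r=2$ and $m=N=3$. Then $(2,1,0)$ satisfies the weak inequalities, but the symmetric Jack polynomial $m_{21}+\frac6{\alpha+2}m_{111}$ has a pole at $-2$.

### Previous work

Feigin, Jimbo, Miwa and Mukhin [FJMM] proved that admissible symmetric Jack polynomials are regular at $\alpha_0$ and vanish when $k+1$ variables coincide. Kasatani [K] proved the analogue for nonsymmetric Macdonald polynomials. Desrosiers, Lapointe and Mathieu [DLM] treated the case where $I$ is antisymmetric and $J$ is symmetric, and conjectured the order of vanishing. Estienne and Bernevig [EB], relying on [K], formulated admissibility for several symmetric blocks.

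Berkesch Zamaere, Griffeth and Sam [BGS] proved vanishing to order $r$ for symmetric Jack polynomials and to order $r-1$ for nonsymmetric ones. They use Dunkl's singular polynomials and the Etingof–Stoica classification of submodules of the polynomial representation of the rational Cherednik algebra.

The only proof I know of the full regularity and uniqueness theorem is in [DG, §§3.1–3.4]. It obtains regularity from the Knop–Sahi integrality theorem, a hook-length analysis and four normalization formulas. It obtains uniqueness separately, from three lemmas on a pair of permutations and a further case analysis. Clustering is proved in [DG] for $k=1$ and for certain translation-invariant polynomials. The general case is left open after their Proposition 1.8.

### What is new

For a label $\eta$, let $c_a$ be the number of the block containing the entry in row $a$. Define the *height* of that row by
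$$h_a=\lambda_a-c_a/N .$$
The heights determine $\eta$. Two heights differ by an integer exactly when their rows lie in the same block. By the definition of a label,
$$h_1\ge h_2\ge\dots\ge h_N,\quad\text{with ties only inside symmetric blocks.}\tag{1}$$
Call $\eta$ **admissible** if, for all $a\le N-k$,
$$h_a-h_{a+k}\ge q,\quad\text{with equality only inside antisymmetric blocks.}\tag{2}$$
Equivalently, $\lambda_a-\lambda_{a+k}\ge r-1$, and equality is allowed only if $c_a<c_{a+k}$ or both rows lie in one antisymmetric block. When all blocks are symmetric, this is the condition of [EB].

For $\mathbf u=(u_1,\dots,u_s)$, put
$$S(\mathbf u)=\prod_c\prod_{j\in B_c}(u_c+\xi_j),\qquad \chi_\eta(\mathbf u)=\prod_c\prod_{j\in B_c}(u_c+\bar\eta_j).$$

**Theorem B.** *Let $\eta$ be an admissible label, for any number of blocks. Then $P_\eta=m_\eta+\sum_{\gamma\prec\eta}v_\gamma m_\gamma$, with coefficients regular at $\alpha_0$. At $\alpha=\alpha_0$, the solutions $f\in V$ of $S(\mathbf u)f=\chi_\eta(\mathbf u)f$ are exactly the scalar multiples of $P_\eta$.*

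**Theorem C.** *Let $\eta$ be an admissible label. Then $P_\eta(x;\alpha_0)$ vanishes to order at least $r-1$ wherever $k+1$ variables coincide. The order is at least $r$ if these variables lie in one symmetric block.*

Section 2 contains the whole proof of Theorems A and B. Section 3 recovers the explicit $k=1$ factorization of [DG]. Section 4 proves Theorem C.

Theorem C could also be deduced by combining Lemma 4 below with [BGS], but our proof avoids the structure theory used there. We do not address the conjectures of [DLM] on the exact order of vanishing.

## 2. Proof of the main theorem

**Lemma 1.** *Let $\eta$ and $\gamma$ be labels, with $\eta$ admissible. If $\chi_\gamma=\chi_\eta$ at $\alpha_0$, then $\gamma=\eta$.*

*Proof.* Use primes for the rows of $\gamma$. Matching linear factors gives a permutation $\tau$ with
$$c'_n=c_{\tau(n)},\qquad \alpha_0\lambda'_n-n=\alpha_0\lambda_{\tau(n)}-\tau(n).$$
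Since $p$ and $q$ are coprime, there are integers $t_n$ with
$$\tau(n)=n+pt_n,\qquad h'_n=h_{\tau(n)}+qt_n .$$

Suppose that $\tau$ has a descent, say $b=\tau(n)>\tau(n+1)=a$. Put $t=t_n-t_{n+1}$. Then $b-a=pt-1$, so $t\ge1$ and $b\ge a+kt$. Using (1), and then (2) $t$ times, we get
$$0\le h'_n-h'_{n+1}=qt-(h_a-h_b)\le qt-(h_a-h_{a+kt})\le0.\tag{3}$$
So equality holds throughout. Since $h'_n=h'_{n+1}$, the block $c'_{n+1}=c_a$ is symmetric. Since $h_a-h_{a+k}=q$, the same block is antisymmetric. This is a contradiction.

Hence $\tau$ is the identity, and $\gamma=\eta$. ∎

**Proof of Theorem B.** We use the usual passage from a simple eigenvalue to the absence of poles, as in [FJMM] and [K].

By (F1), $S(\mathbf u)$ commutes with $\mathcal O$ and preserves $V$. Every monomial of $m_\gamma$ has exponent $\preceq\gamma$. So by (F2), the matrix $(S_{\gamma\nu})$ of $S(\mathbf u)$ in the basis $(m_\gamma)$ is triangular, with diagonal entries $\chi_\gamma(\mathbf u)$. Its entries are polynomials in $\alpha$ and $\mathbf u$.

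By Lemma 1 we can fix $\mathbf u\in\mathbb C^s$ so that, at $\alpha_0$, we have $\chi_\gamma(\mathbf u)\ne\chi_\eta(\mathbf u)$ for each of the finitely many other labels of degree $|\eta|$. In that degree, the $\chi_\eta(\mathbf u)$-eigenspace over $\mathbb C(\alpha)$ is then a line. It is spanned by $\sum_{\gamma\preceq\eta}v_\gamma m_\gamma$, where
$$v_\eta=1,\qquad v_\gamma=\frac{1}{\chi_\eta(\mathbf u)-\chi_\gamma(\mathbf u)}\sum_{\gamma\prec\nu\preceq\eta}S_{\gamma\nu}v_\nu .$$
These coefficients are regular at $\alpha_0$. Since $\chi_{\eta^-}=\chi_\eta$, the line contains $\mathcal OE_{\eta^-}$. So this vector is $P_\eta$.

Now let $\alpha=\alpha_0$, and let $\mathbf u$ be indeterminate again. By specialization, $P_\eta$ is a solution. Given any solution, subtract a multiple of $P_\eta$ to remove $m_\eta$. If the remainder were nonzero, a maximal label $\gamma\ne\eta$ occurring in it would satisfy $\chi_\gamma=\chi_\eta$. This contradicts Lemma 1. ∎

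**Proof of Theorem A.** It remains to translate the notation. Ties are listed with $I$ first, so $\Lambda^\circledast_a=\lambda_a+1$ for rows in $I$, and $\Lambda^\circledast_a=\lambda_a$ for rows in $J$.

*Admissibility.* Both hypotheses give $\lambda_a-\lambda_{a+k}\ge r-1$. In the weak case, equality forces row $a$ into the first block, which is antisymmetric. In the moderate case, equality forces row $a$ into $I$ and row $a+k$ into $J$. So (2) holds.

*Order.* A swap between the blocks that moves an entry $y$ to the right of an entry $z<y$ replaces the parts $y+1,z$ of $\Lambda^\circledast$ by $y,z+1$. This lowers $\Lambda^\circledast$ in dominance order. Swaps within a block do not change it. So $\Gamma\prec\Lambda$ implies $\Gamma<\Lambda$.

*Eigenvalues.* We have $S^*(u)=S(u,u)$ and $S^\circledast(u)=S(u+\alpha,u)$. Their diagonal entries at $m_\Gamma$ are $e_{\Gamma^*}(u)$ and $e_{\Gamma^\circledast}(u)$. Put $A_\Gamma(u)=\prod_{j\in I}(u+\bar\Gamma_j)$. Then
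$$\frac{e_{\Gamma^\circledast}(u)}{e_{\Gamma^*}(u)}=\frac{A_\Gamma(u+\alpha)}{A_\Gamma(u)} .$$
Suppose that $\Gamma$ and $\Lambda$ have the same two eigenvalues at $\alpha_0$. Then the rational function $A_\Gamma/A_\Lambda$ has period $\alpha_0\neq0$, so it equals $1$. Together with $e_{\Gamma^*}=e_{\Lambda^*}$, this gives $\chi_\Gamma=\chi_\Lambda$. So the last paragraph of the proof of Theorem B applies to the pair $S^*,S^\circledast$. ∎

**Remark.** In [DG, Theorems 1.5 and 1.7], the generic $P_\Lambda$ is also described as the unique joint eigenfunction of $\sum_j\xi_j^2$ and $\sum_{j\in I}\xi_j$ that is unitriangular for $<$. This is the same polynomial, because these two operators separate $\Lambda$ from every $\Gamma<\Lambda$.

* If $\mu=\Gamma^*<\lambda$, the first eigenvalues differ by $\alpha^2\sum(\lambda_a^2-\mu_a^2)+2\alpha\sum(a-1)(\mu_a-\lambda_a)$. Both sums are positive.
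* If $\Gamma^*=\lambda$, the $n$-th $I$-row of $\Gamma$ comes no earlier than that of $\Lambda$ for every $n$, and later for some $n$. So the second eigenvalues differ by $A\alpha+B$, with integers $A\ge0$ and $B>0$.

## 3. The explicit factorization for $k=1$

Let $k=1$, so that $q$ is odd, and put $\Delta=\prod_{i<j}(x_i-x_j)$. We conjugate by $\Delta^q$, as in [BF] and [DG].

**Corollary 2.** *Let $\eta$ be admissible. Obtain $\eta'$ by subtracting $q(N-a)$ from the entry in row $a$, for each $a$. Let $P'$ denote Jack polynomials with the opposite symmetry in every block. Then*
$$P_\eta(x;-2/q)\ \propto\ \Delta^{q}\,P'_{\eta'}(x;2/q).$$

*Proof.* By (2), the numbers $h_a-q(N-a)$ satisfy (1) for the opposite symmetry. So $\eta'$ is a label for that symmetry, with these heights. For $\alpha>0$, the numbers $\alpha\lambda_a-a+1$ attached to any label are strictly decreasing, so $\chi_\gamma$ determines $\gamma$. The proof of Theorem B then shows that $P'_{\eta'}$ is regular at $2/q$.

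Since $K_{ij}\Delta^q=-\Delta^qK_{ij}$, the definition of $D_j$ gives $D_j^{(-2/q)}\Delta^q=\Delta^qD_j^{(2/q)}$. Hence
$$\xi_j^{(-2/q)}\Delta^q=-\Delta^q\bigl(\xi_j^{(2/q)}+2N-2\bigr).$$
For each row $a$,
$$-\Bigl(\tfrac2q\bigl(\lambda_a-q(N-a)\bigr)-a+1+2N-2\Bigr)=\alpha_0\lambda_a-a+1 .$$
So $\Delta^qP'_{\eta'}(x;2/q)$ lies in $V$ and has eigenvalue $\chi_\eta$. Apply Theorem B. ∎

In a block where $P_\eta$ is symmetric, $P'_{\eta'}$ is antisymmetric and supplies one more Vandermonde factor. This gives [DG, Proposition 1.8] with an explicit quotient.

**Remark.** For $k>1$, [DG] approach clustering through a classification of translation-invariant polynomials, their Theorem 1.9. We do not use that classification, and as stated in the arXiv version it needs a correction.

Take $(k,r,N)=(1,2,3)$ and $\Lambda=(3;2,0)$, with $J$ symmetric. This label is weakly admissible. It satisfies their condition (D1), since the corner $(1,4)$ heads a hook of type $C_{1,2}$ and the other corner is $(2,2)=(N-k,r)$. But Corollary 2 gives $P_\Lambda=x_1(x_2-x_3)\Delta$, which is not translation invariant.

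## 4. Clustering for every $k$

We need four more standard identities over $\mathbb C(\alpha)$. They are, in order, Lemma 2.4, Proposition 4.3, Corollary 4.2 and Corollary 3.3 of [KS]. Let $s_i$ swap entries $i$ and $i+1$.

* **(F3)** If $\eta_i=\eta_{i+1}$, then $K_iE_\eta=E_\eta$.
* **(F4)** If $\eta_i>\eta_{i+1}$, then $E_\eta=\bigl(K_i+(\bar\eta_i-\bar\eta_{i+1})^{-1}\bigr)E_{s_i\eta}$.
* **(F5)** If $\eta_N>0$, then $E_\eta=x_NE_{\hat\eta}(x_N,x_1,\dots,x_{N-1})$, where $\hat\eta=(\eta_N-1,\eta_1,\dots,\eta_{N-1})$.
* **(F6)** If $\eta_N=0$, then $E_\eta|_{x_N=0}=E_{(\eta_1,\dots,\eta_{N-1})}$.

Call a composition *sparse* if it is admissible when every block is a singleton. This is Kasatani's condition [K]. By Theorem B, if $\eta$ is sparse, then $E_\eta$ is regular at $\alpha_0$ and spans its joint eigenspace there.

From now on $\alpha=\alpha_0$. Let $M=M_N$ be the span of the $E_\eta$ with $\eta$ sparse. The stability in the next lemma is the Jack analogue of a result of [K]; we prove it directly.

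**Lemma 3.** *$M$ is stable under all permutations and all $D_j$. Setting $x_N=0$ maps $M_N$ into $M_{N-1}$.*

*Proof.* Let $\eta$ be sparse.

*Permutations.* We show that $K_iE_\eta\in M$. By (F3) we may assume $\eta_i\ne\eta_{i+1}$. Put
$$\delta=\bar\eta_i-\bar\eta_{i+1},\qquad F=(\delta K_i-1)E_\eta .$$
By (F1), $F$ is zero or a joint eigenfunction with eigenvalues $s_i\bar\eta=\overline{s_i\eta}$. It suffices to show that $\delta\ne0$ and $F\in M$.

If $s_i\eta$ is sparse, then $\delta\ne0$ by Lemma 1, and $F$ is a multiple of $E_{s_i\eta}$.

Suppose that $s_i\eta$ is not sparse. The swap changes only the left-to-right order of $\eta_i$ and $\eta_{i+1}$. So these entries lie in rows $a$ and $a+k$ for some $a$, and $\eta_i-\eta_{i+1}=q$. Thus $\delta=-p+k=-1$, and $F$ is symmetric in $x_i,x_{i+1}$. We claim that $F=0$.

Merge $i$ and $i+1$ into one symmetric block. Then $\eta$ is a label whose gaps $h_b-h_{b+k}$ are all at least $q$, with equality only for $b=a$. If $F\neq0$, a maximal exponent $\gamma$ in $F$ is a label with $\bar\gamma=s_i\bar\eta$. So $\gamma\ne\eta$ and $\chi_\gamma=\chi_\eta$.

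Take $\tau\ne\mathrm{id}$ and $(t_n)$ as in the proof of Lemma 1. At every descent $n$ of $\tau$, inequality (3) still holds and produces $t$ gaps equal to $q$. So $t=1$ and $\tau(n+1)=a$. Hence the sequence $(t_n)$ decreases only once, and only by $1$. This is impossible: for a nonidentity permutation, the first nonzero value of $\tau(n)-n=pt_n$ is positive and the last is negative.

*Dunkl operators.* We have $\alpha x_ND_NE_\eta=(\bar\eta_N+N-1)E_\eta$. If $\eta_N=0$, this is zero. Otherwise, (F5) shows that $D_NE_\eta$ is a multiple of a permutation of $E_{\hat\eta}$. The composition $\hat\eta$ is sparse, because its heights are those of $\eta$ lowered by $1/N$. So $D_NM\subseteq M$. The other $D_j$ are conjugates of $D_N$ by permutations.

*Restriction.* This follows from (F5) and (F6), since deleting a final zero preserves sparseness. ∎

**Lemma 4.** *For any choice of blocks and any admissible label $\eta$, we have $P_\eta\in M$.*

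*Proof.* The composition $\eta$ is sparse, because within a block its rows run from left to right. So $\mathcal OE_\eta\in M$ by Lemma 3.

For generic $\alpha$, repeated use of (F4) gives
$$\mathcal OE_\eta=\prod_{i,j}\Bigl(\varepsilon+\frac1{\bar\eta_i-\bar\eta_j}\Bigr)\cdot\mathcal OE_{\eta^-}.$$
The product is over pairs $i<j$ in a common block with $\eta_i>\eta_j$. The sign $\varepsilon$ is $+1$ if that block is symmetric and $-1$ otherwise.

Every other rearrangement of $\eta^-$ within the blocks is $\succ\eta^-$, and so does not occur in $E_{\eta^-}$. Hence $\mathcal OE_{\eta^-}$ is a nonzero integer multiple of $P_\eta$. It remains to show that each factor in the product is finite and nonzero at $\alpha_0$.

This is clear unless $\delta=\bar\eta_i-\bar\eta_j\in\{0,\pm1\}$. In that case, let $a<b$ be the rows of the two entries. Then $\lambda_a-\lambda_b=qt$ for an integer $t\ge1$, and $b-a=pt+\delta\ge kt$. Therefore
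$$qt=h_a-h_b\ge h_a-h_{a+kt}\ge qt .$$
By (2), the block is antisymmetric. By (1), it follows that $b=a+kt$. So $\delta=-t=-1$, and the factor equals $-2$. ∎

**Proof of Theorem C.** Let $N\ge p$ and $Z=\{x_1=\dots=x_p\}$. By Lemmas 3 and 4, it suffices to show that every $f\in M$ vanishes to order at least $q$ on $Z$, and to order at least $q+1$ if $f$ is symmetric in $x_1,\dots,x_p$.

We use a local form of the Euler identity for Dunkl operators, familiar from the theory of singular polynomials [DJO]. Call $z\in Z$ *ordinary* if its coordinates have no further coincidences. For such $z$, put
$$y_j=x_j-z_j,\qquad \theta=\sum_jy_j\partial_j,\qquad T=\sum_{i<j\le p}(1-K_{ij}).$$
The definition of $D_j$ gives
$$\Bigl(\theta-\frac qpT\Bigr)f=\sum_jy_jD_jf+\frac qp\sum_{i<j,\ j>p}\frac{y_i-y_j}{x_i-x_j}\,(1-K_{ij})f.\tag{4}$$
If $f\in M$, then by Lemma 3 each term on the right is an element of $M$ multiplied by a function that is regular and zero at $z$.

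*Step 1: $M$ vanishes on $Z$.* We induct on $N$, in the spirit of [FJMM].

First, there is an ordinary point $z$ at which all of $M$ vanishes. If $N=p$, take $z=0$: the $E_\eta$ are homogeneous, and the zero composition is not sparse. If $N>p$, take any ordinary $z$ with $z_N=0$, and use Lemma 3 and the induction hypothesis.

Suppose that $M|_Z\ne0$. Choose $f\in M$ whose restriction to $Z$ has the least order $d\ge1$ at $z$. Restrict (4) to $Z$. There $Tf=0$, and $\theta$ is the Euler operator of $Z$ centred at $z$. So the left side has order exactly $d$, while the right side has order greater than $d$. This is a contradiction.

*Step 2: the order of vanishing.* Let $z$ be any ordinary point, and let $d$ be the least order at $z$ of a nonzero element of $M$. By Step 1, $d\ge1$.

For $f\in M$, let $g$ be its homogeneous component of degree $d$ in $y$. The operator $T$ preserves degree in $y$, so (4) gives
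$$Tg=\frac{pd}{q}\,g.\tag{5}$$

By Frobenius's formula, $T$ acts on the irreducible $S_p$-module of shape $\mu$ by the scalar
$$\binom p2-\sum_{(i,j)\in\mu}(j-i).$$
This is $0$ for $\mu=(p)$ and $p$ for $\mu=(p-1,1)$, and it increases as $\mu$ decreases in dominance order. So every nonzero eigenvalue of $T$ is at least $p$. Since $g\ne0$ for some $f$, equation (5) gives $d\ge q$.

If $f$ is symmetric in $x_1,\dots,x_p$, then $Tg=0$. So $g=0$ by (5), and $f$ has order at least $d+1\ge r$ at $z$.

Ordinary points are dense in $Z$, so both bounds hold on all of $Z$. ∎

In particular, set $k$ variables of a symmetric block $B$ equal to $w$. Then $P_\eta(x;\alpha_0)$ becomes divisible by
$$\prod_{j\in B}(x_j-w)^{r}\prod_{j\notin B}(x_j-w)^{r-1},$$
where the products run over the remaining variables. This is the clustering property left open in [DG]. It also gives their Proposition 1.10 without its hypotheses on corners and length.
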